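\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\parskip\smallskipamount

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\diam}{\operatorname{diam}}

\title{Stability of Poisson Hail by a First Moment Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Poisson hail model, random compact sets fall on the Euclidean space and
are served in order of arrival, under the rule that overlapping sets are never
in service together. Baccelli and Foss proved that this queue is stable at low
intensity when sizes and service times are light-tailed. We give a short proof
of their theorem. It consists in bounding one expectation, that of an
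exponentially weighted sum over chains of overlapping hailstones, and it uses no
discretization, percolation estimate, branching process or ergodic theorem. It
also gives an explicit range of stable intensities and, in this range,
exponential convergence in total variation and an exponential tail for the
stationary workload.
\end{abstract}

{\bf Keywords:} Poisson hail, random closed sets, stability, backward scheme,
first moment method, Mecke formula, queueing theory, stochastic geometry.

\section{Introduction}

Let hailstones fall on $\R^d$ at the points of a space-time Poisson process of
intensity $\lambda>0$. Each of them carries two marks:
\begin{itemize}
\item a non-empty random compact set $C\subset\R^d$, of diameter $\xi$; a stone
falling at $x$ has the {\em footprint} $x+C$;
\item a service time, or {\em height}, $\sigma\ge 0$.
\end{itemize}
The pairs $(C,\sigma)$ are i.i.d.\ and independent of the arrivals. Within a
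pair, the dependence is arbitrary. A stone starts to melt once every earlier
stone whose footprint meets its own has gone, and it leaves $\sigma$ units of
time later. This model is due to Baccelli and Foss \cite{BF}, whose main theorem
states that it settles into a stationary regime when $\lambda$ is small.

The proof in \cite{BF} goes through a sequence of dominating models. Space and
time are discretized, the stones of a time slot are merged into the clumps of a
subcritical Boolean model, and the clumps are made independent by resampling.
The resulting branching process bounds the growth rate of the heap; this bound
is used again in \cite{BCF}. Foss, Konstantopoulos and Mountford \cite{FKM} keep
the discretization and the clumps, and use greedy lattice animals to reach
moments of order $d+1+\varepsilon$. Mountford and Wang \cite{MW} treat still
heavier tails by a multiscale analysis.

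We show that in the light-tailed case all these constructions can be avoided.
The workload is a maximum over chains of overlapping stones, and we bound the
exponential of this maximum by a sum. The expectation of the sum involves one
chain at a time, so that the dependence between chains, which is the main
obstacle in \cite{BF}, plays no role.

The ingredients are classical. The backward scheme is that of Loynes
\cite{Loynes}. The description of the workload by paths is in \cite{BF} and,
more explicitly, in \cite{FKM}. Exponentially weighted sums over lines of
descent are the standard bound for branching random walks \cite{Kingman,Biggins}.
Bounds on the mean number of paths of overlapping objects appear in continuum
percolation \cite{Hall} and in ballistic deposition \cite{Penrose}. The closest
argument we know is the one of Fern\'andez, Ferrari and Garcia \cite{FFG} for
loss networks, where the ancestors of an object are controlled with a size
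function; our function $v$ below has the same role. Our contribution is the
observation that these ideas apply directly to the continuous hail model and
give the whole theorem.

Section \ref{secmain} states the result. Section \ref{secgrowth} contains the
one estimate that we need, which concerns the heap of stones without melting.
Section \ref{secservice} adds the service and concludes the proof.

\section{Main Result}\label{secmain}

Let the system be empty at time $0$. The workload $W_t^x$ is the time, counted
from $t$, until all the stones that cover $x$ and arrived by time $t$ have left.
Let $N_t(B)$ be the number of stones present at time $t$ whose footprint meets
the set $B$.

The assumption of \cite{BF} is that $\E e^{c\xi^d}$ and $\E e^{c\sigma}$ are
finite for some $c>0$. We only assume that, for some $\theta>0$,
\begin{equation}\label{eq:M}
M=\E\left[(1+\xi)^{2d}e^{\theta\sigma}\right]<\infty .
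\end{equation}
The former condition implies the latter with $\theta=c/2$, since then
$M^2\le \E(1+\xi)^{4d}\;\E e^{c\sigma}$ by the Cauchy--Schwarz inequality. Hence
the following statement contains Theorem~1 of \cite{BF}.

\begin{theorem}\label{thmain}
Assume (\ref{eq:M}) and let $\lambda_0=\theta/M$. For all $\lambda<\lambda_0$,
the model has a stationary regime in which workloads are a.s.\ finite and a.s.\
finitely many stones meet each bounded set. For every finite set $A\subset\R^d$
and all bounded Borel sets $B_1,\ldots,B_k$, the joint law of
$(W_t^x,\ x\in A)$ and $(N_t(B_1),\ldots,N_t(B_k))$ converges to the stationary
one as $t\to\infty$, in total variation and therefore weakly.
\end{theorem}

\section{Growth Model}\label{secgrowth}

The stones $u=(\tau_u,x_u,C_u,\sigma_u)$, with arrival times $\tau_u\in\R$, form
a Poisson process $\Phi$ of intensity
$\mu=\lambda\,d\tau\,dx\,Q(dC,d\sigma)$, where $Q$ is the law of the marks. The
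arrival times are a.s.\ distinct. We write $F_u=x_u+C_u$, and we take the
probability space to be complete.

The only result we quote is the multivariate Mecke formula
\cite[Theorem 4.4]{LP}, in its simplest form: for all measurable $g\ge0$,
\begin{equation}\label{eq:mecke}
\E\sum_{u_1,\ldots,u_n\in\Phi\ \text{distinct}} g(u_1,\ldots,u_n)
=\int g\,d\mu^{\otimes n}.
\end{equation}

\subsection{Chains and Heights}

We say that $w$ {\em precedes} $u$, and write $w\prec u$, if $\tau_w<\tau_u$ and
$F_w\cap F_u\ne\emptyset$. A {\em chain} of length $n\ge1$ is a sequence of
stones $\gamma=(u_1,\ldots,u_n)$ such that $u_{k+1}\prec u_k$ for all $k<n$. Its
{\em top} is $u_1$. Its {\em height} and its {\em age} are
$$
h(\gamma)=\sigma_{u_1}+\cdots+\sigma_{u_n},\qquad T(\gamma)=-\tau_{u_n}.
$$
For a non-empty compact set $K\subset\R^d$, let $\Gamma(K)$ be the set of chains
whose top arrives by time $0$ and has a footprint that meets $K$. Finally, put
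$$
v(K)=(1+\diam K)^d,\qquad \beta=\lambda M .
$$

\subsection{The First Moment Bound}

\begin{lem}\label{lemkey}
For all $\lambda>0$, all non-empty compact sets $K$ and all measurable $f\ge0$,
$$
\E\sum_{\gamma\in\Gamma(K)} e^{\theta h(\gamma)}f(T(\gamma))
\ \le\ v(K)\int_0^\infty f(s)\,\beta e^{\beta s}\,ds .
$$
\end{lem}

{\sc Proof.}
For non-empty compact sets $C$ and $C'$, the set of those $x$ for which $x+C'$
meets $C$ is $\{y-z:\ y\in C,\ z\in C'\}$. It lies in a cube of side
$\diam C+\diam C'$, so that
\begin{equation}\label{eq:vol}
\mathrm{Leb}\{x:\ (x+C')\cap C\ne\emptyset\}\le v(C)\,v(C').
\end{equation}
The stones of a chain are distinct. By (\ref{eq:mecke}), the chains of length
$n$ therefore contribute
\begin{equation}\label{eq:n}
\lambda^n\ \E\left[e^{\theta(\sigma_1+\cdots+\sigma_n)}\,V\right]
\int_{0\ge\tau_1>\cdots>\tau_n} f(-\tau_n)\,d\tau_1\cdots d\tau_n
\end{equation}
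to the expectation. Here the $(C_k,\sigma_k)$ are i.i.d.\ with law $Q$, and $V$
is the Lebesgue measure of the set of $(x_1,\ldots,x_n)$ for which each of the
sets $K,\,x_1+C_1,\ldots,x_n+C_n$ meets the next one.

Integrate over $x_n,x_{n-1},\ldots,x_1$ in this order, using (\ref{eq:vol}) and
the translation invariance of $v$. With $C_0=K$, this gives
$$
V\le\prod_{k=1}^n v(C_{k-1})\,v(C_k)\le v(K)\prod_{k=1}^n v(C_k)^2 .
$$
So the expectation in (\ref{eq:n}) is at most $v(K)M^n$. For $\tau_n=-s$, the
other $n-1$ times range over a simplex of volume $s^{n-1}/(n-1)!$. Hence
(\ref{eq:n}) is at most
$$
v(K)\int_0^\infty f(s)\,\frac{\beta^n s^{n-1}}{(n-1)!}\,ds ,
$$
and it remains to sum over $n\ge1$.
\hfill $\Box$

\begin{rem}
{\rm Although we do not need it, the lemma contains the linear growth bound of
\cite{BF}. If stones fall during $[-t,0]$ and do not melt, the height $\HH_t^x$
of the heap at $x$ is the largest height of a chain of $\Gamma(\{x\})$ with age
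at most $t$ (and $0$ if there is none). The choice $f=1_{[0,t]}$ gives
$\PP(\HH_t^x>y)\le e^{\beta t-\theta y}$ for $y\ge0$. By the Borel--Cantelli
lemma and monotonicity in $t$, we get
$\limsup_{t}\HH_t^x/t\le\lambda/\lambda_0$ a.s., for every $\lambda$.}
\end{rem}

\section{Service and Arrivals}\label{secservice}

\subsection{Evolution Equations}

Let $0\le t<\infty$ and start the system empty at time $-t$. The service rule
says that the departure times of the stones with $\tau_u\ge-t$ satisfy
\begin{equation}\label{eq:rec}
D_u^t=\sigma_u+\sup\Bigl(\{\tau_u\}\cup
\{D_w^t:\ w\prec u,\ \tau_w\ge -t\}\Bigr).
\end{equation}
(This is the workload recursion of \cite{BF}: it states that $D_u^t-\tau_u$ is
$\sigma_u$ plus the largest workload on $F_u$ just before $\tau_u$.)

Apply Lemma \ref{lemkey} with $f=1_{[0,m]}$ and $K=[-m,m]^d$, for all positive
integers $m$, to $\Phi$ and to its integer time shifts. It shows that a.s., for
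all finite $t$, each stone is the top of only finitely many chains of age at
most $t$. Now a chain with top $u$ is either $(u)$, for which
$h-T=\sigma_u+\tau_u$, or $u$ followed by a chain with top $w\prec u$, in which
case $u$ adds $\sigma_u$ to $h-T$. By induction on the length of the longest
such chain of age at most $t$, (\ref{eq:rec}) has exactly one solution, namely
\begin{equation}\label{eq:sol}
D_u^t=\sup\{h(\gamma)-T(\gamma):\ \gamma \text{ has top } u,\ T(\gamma)\le t\}.
\end{equation}

We take (\ref{eq:sol}) with $t=\infty$ as the definition of
$D_u^\infty\in(-\infty,\infty]$. The same decomposition of chains shows that
$D^\infty$ solves (\ref{eq:rec}) with $t=\infty$. It is the smallest solution,
since by iteration any solution is at least $h(\gamma)-T(\gamma)$ at the top of
each chain $\gamma$. Moreover, $D_u^\infty-\tau_u$ is unchanged when $\Phi$ is
translated, and the law of $\Phi$ is translation invariant. So the system in
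which stone $u$ is present during $[\tau_u,D_u^\infty)$ is stationary in time and
space. This is the {\em stationary regime}; we have to show that it is finite and
that it is the limit of the system started empty.

\subsection{Convergence of the Backward Scheme}

For $0\le t\le\infty$, the state of the system over $K$ at time $0$ is the list
of the stones present there, with their residual sojourn times:
$$
X_t(K)=\{(u,D_u^t):\ -t\le\tau_u\le0<D_u^t,\ F_u\cap K\ne\emptyset\}.
$$
Let $\W_t^x$ be the workload at $x$ at time $0$, that is, the largest $D_u^t$ in
$X_t(\{x\})$, or $0$ if this set is empty.

\begin{theorem}\label{thrate}
Let $\lambda<\lambda_0$, that is, $\beta<\theta$. Let $K$ be a non-empty compact
set and $a=v(K)\beta/(\theta-\beta)$. Then a.s.\ $X_\infty(K)$ is a finite set
and its residual times are finite. For all $t,y\ge0$,
$$
\PP\bigl(X_t(K)\ne X_\infty(K)\bigr)\le a\,e^{-(\theta-\beta)t}
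\qquad\text{and}\qquad
\PP\Bigl(\sup_{x\in K}\W_\infty^x>y\Bigr)\le a\,e^{-\theta y}.
$$
\end{theorem}

{\sc Proof.}
We have $1_{\{h-T>y\}}\le e^{-\theta y}e^{\theta h}e^{-\theta T}$. So Lemma
\ref{lemkey}, with $f(s)=e^{-\theta s}1_{\{s\ge t\}}$, gives
\begin{equation}\label{eq:count}
\E\,\#\{\gamma\in\Gamma(K):\ T(\gamma)\ge t,\ h(\gamma)-T(\gamma)>y\}
\le a\,e^{-\theta y-(\theta-\beta)t}.
\end{equation}
Call a chain of $\Gamma(K)$ {\em active} if $h(\gamma)>T(\gamma)$. By
(\ref{eq:sol}), the stones of $X_t(K)$ are the tops of the active chains of age
at most $t$, and the residual time of such a stone is the supremum of $h-T$ over
those of these chains of which it is the top. The three assertions are now three
cases of (\ref{eq:count}).
\begin{itemize}
\item For $t=y=0$, it shows that there are a.s.\ finitely many active chains.
This gives the finiteness statements.
\item For $y=0$, it bounds the probability that some active chain has age at
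least $t$. Outside this event, $X_t(K)=X_\infty(K)$.
\item For $t=0$, it bounds the probability that some chain of $\Gamma(K)$ has
$h-T>y$. This is the event that $\sup_{x\in K}\W_\infty^x>y$.
\hfill $\Box$
\end{itemize}

{\sc Proof of Theorem \ref{thmain}.}
Theorem \ref{thrate}, applied to the cubes $[-m,m]^d$, shows that the stationary
regime is finite. Let now $K$ be a cube containing $A,B_1,\ldots,B_k$. By a time
shift, the vector
$$
\bigl((W_t^x)_{x\in A},\,N_t(B_1),\ldots,N_t(B_k)\bigr)
$$
has the same law as the vector of workloads and counts read from $X_t(K)$. The
latter equals the stationary vector, read from $X_\infty(K)$, except on an event
of probability at most $a\,e^{-(\theta-\beta)t}$, which tends to $0$.
\hfill $\Box$

\section{Conclusion}

The argument leaves two questions aside.
\begin{itemize}
\item Baccelli and Foss \cite{BF} ask whether the stationary workload is
light-tailed whenever their model is stable. Theorem \ref{thrate} answers
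positively for $\lambda<\lambda_0$, but $\lambda_0$ is only a lower bound on the
stability threshold. Does the exponential tail persist up to the threshold?
\item Condition (\ref{eq:M}) allows polynomial tails for $\xi$ but not for
$\sigma$, so it does not cover the heavy-tailed theorems of \cite{FKM,MW}. Do
these have a proof of the same kind?
\end{itemize}

\end{document}
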